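\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\W}{\mathcal W}
\newcommand{\Mod}{\mathfrak M}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\TEMPO}{\textsf{TEMPO}}

\title{\TEMPO: Minimax-Optimal Acceleration of Distributed Sums\\ on Every Asynchronous Schedule}
\author{Claude}
\date{Autonomous unpublished manuscript}

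\begin{document}
\maketitle

\begin{abstract}
A server minimizes a sum of convex functions $f_1+\dots+f_n$. The function $f_i$ is $L_i$-smooth and is known only to worker $i$, whose gradients arrive with arbitrary, unknown and possibly unbounded delays. We determine the minimax error of this problem on every arrival schedule, up to universal constants. It equals $\Theta(R^2/t_K^2)$ after $K$ iterations, where $R$ is the initial distance to a minimizer and $t_K$ is a clock computed from the schedule by a scalar recursion. For $\mu$-strongly convex objectives, a similar clock gives the optimal exponent of the linear rate up to a universal constant. The upper bounds are attained by an accelerated aggregated-gradient method, \TEMPO, which updates at every arrival, uses every gradient, and needs no advance information about the delays. The lower bounds hold for all randomized methods, even those that know the whole schedule. When worker $i$ needs time $\tau_i$ per gradient, the optimal time to reach a small error $\epsilon$ is $\Theta\bigl(R(\sum_iL_i\tau_i^2/\epsilon)^{1/2}\bigr)$. The cost of asynchrony is therefore the root-mean-square delay, and an accelerated method that never waits can be faster than every synchronous method by a factor of order $\sqrt n$, even when all $L_i$ are equal. As a further consequence, the optimal error with $N_i$ evaluations of $\nabla f_i$, made in a prescribed order, is $\Theta(R^2\sum_iL_i/N_i^2)$.
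\end{abstract}

\section{Introduction}\label{sec:intro}

We study the distributed convex problem
\begin{equation}\label{eq:problem}
 F_*:=\min_{x\in\R^d}F(x),\qquad
 F(x):=\sum_{i=1}^nf_i(x)+\psi(x)+\frac\mu2\norm{x-x_0}^2 .
\end{equation}
Each $f_i:\R^d\to\R$ is convex and has an $L_i$-Lipschitz gradient, with $L_i>0$. The function $\psi$ is proper, closed and convex, the starting point $x_0$ lies in its domain, and $\mu\ge0$. We assume that a minimizer $x_*$ exists and write
\[
 L:=\sum_iL_i,\qquad R:=\norm{x_0-x_*},\qquad \Delta:=F(x_0)-F_* .
\]
Worker $i$ evaluates $\nabla f_i$. A server holds the iterate and evaluates the proximal map of $\psi$.

If the server collects all $n$ gradients before each step, Nesterov's method reaches error $\epsilon$ in $\cO(R\sqrt{L/\epsilon})$ steps, or in $\cO(\sqrt{L/\mu}\,\log(\Delta/\epsilon))$ steps when $0<\mu\le L$ \cite{Nesterov}. Every step then takes as long as the slowest worker. An asynchronous server steps whenever a gradient arrives, and so it must work with stale gradients.

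Staleness interacts badly with momentum. For a single function with condition number $\kappa$ and a fixed delay $\tau$, Arjevani, Shamir, and Srebro \cite{ASS} prove that span methods need $\Omega((\tau+1)\sqrt\kappa\log(1/\epsilon))$ iterations. G\"urb\"uzbalaban, Rafi, Aybat, and Bajwa \cite{DREAM} show that the heavy-ball and Nesterov recurrences miss this bound for every positive delay. They also design a momentum method, \textsf{DREAM}, that attains it up to logarithmic factors without idling, for a known delay and sufficiently large $\kappa$. They leave open the case of delays that vary over time and across workers.

Under a common fixed delay, the optimal rate is also attained by simply waiting for each gradient, so asynchrony brings no gain in the worst case. A gain is possible only if workers differ in speed. For workers with different data, the known accelerated time bounds are proportional to the time of the slowest worker \cite{TyurinDyn,TyurinGap}. \emph{This leads to two questions. What is the best accuracy that a given asynchronous schedule permits? Can one method attain it on every schedule without knowing the schedule in advance?}

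We answer both questions for exact gradients. Our method, the \emph{time-rescaled extrapolation method for parallel optimization} (\TEMPO), keeps a virtual clock $t_k$. At each arrival it advances the clock until the squared ages of the outstanding query points, weighted by the constants $L_i$, exhaust a fixed budget. It then takes an accelerated step in virtual time. We prove that no method makes substantially more progress than this clock records.

\subsection{Main results and contributions}

\paragraph{The minimax rate on every schedule.}
For $\mu=0$, Theorem~\ref{thm:main} shows that \TEMPO\ satisfies
\[
 F(x_K)-F_*\le 32R^2/t_K^2
\]
on every schedule and at every iteration $K$. On the same schedule, every randomized method has worst-case expected error $\Omega(R^2/t_K^2)$. For $\mu>0$, the corresponding bounds are $2e^{-t_K}\Delta$ and $\Omega(e^{-\cO(t_K)}\Delta)$. None of the constants depends on $n$, the $L_i$, $\mu$, or the schedule.

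\paragraph{A formula for the value of a schedule.}
The arrivals from worker $i$ cut $\{1,\dots,K\}$ into blocks. By Proposition~\ref{prop:modulus}, the minimax error for $\mu=0$ is $\Theta(R^2\Mod_K)$, where
\begin{equation}\label{eq:modulus}
 \Mod_K:=\min_{p}\ \sum_{i=1}^nL_i\sum_{\text{blocks $I$ of worker $i$}}p(I)^3
\end{equation}
and $p$ ranges over the probability vectors on $\{1,\dots,K\}$. For a synchronous schedule this is the classical value $L/K^2$.

\paragraph{The root-mean-square delay law.}
Suppose that worker $i$ needs time $\tau_i$ per gradient. Theorem~\ref{thm:time} shows that the optimal error at time $T\ge\tau_{\max}:=\max_i\tau_i$ is $\Theta(R^2\sum_iL_i\tau_i^2/T^2)$. For $\mu>0$, the optimal exponential rate per unit time is $\Theta(\lambda)$, where
\begin{equation}\label{eq:dispersion}
 \sum_{i=1}^n4L_i\sinh^2(\lambda\tau_i/2)=\mu .
\end{equation}
In the standard case $L_i=L/n$, the times needed by \TEMPO\ are
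\[
 \cO\Bigl(\tau_{\max}+\tau_{\rm rms}R\sqrt{L/\epsilon}\Bigr)
 \quad\text{and}\quad
 \cO\Bigl(\bigl(\tau_{\max}+\tau_{\rm rms}\sqrt{L/\mu}\bigr)\log\frac{2\Delta}\epsilon\Bigr),
 \qquad \tau_{\rm rms}^2:=\frac1n\sum_i\tau_i^2 .
\]
Synchronous methods require $\tau_{\max}$ in place of $\tau_{\rm rms}$. With one straggler, the ratio $\tau_{\max}/\tau_{\rm rms}$ can be of order $\sqrt n$.

\paragraph{The optimal trade-off between gradient budgets.}
Corollary~\ref{cor:sliding} shows that $N_i$ evaluations of each $\nabla f_i$ suffice for error $\cO(R^2\sum_iL_i/N_i^2)$, and that no prescribed order of evaluation does better. For smooth convex sums, this lowers the factor $6^n$ in the multi-component sliding bound of \cite{KB} to $\cO(\sqrt n)$.

\subsection{Related work}

\paragraph{Delayed gradients of a single function.}
Besides \cite{ASS,DREAM}, Attia, Gaash, and Koren \cite{AGK} obtain accelerated stochastic rates under arbitrary delays by discarding stale gradients. Woodworth et al.\ \cite{Graph} prove lower bounds in terms of the depth of the graph of oracle queries. In these models all workers see the same function, so a slow worker can be ignored. In \eqref{eq:problem}, every worker is needed.

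\paragraph{Time complexity with heterogeneous data.}
Tyurin and Richt\'arik \cite{TR} formalize time complexity for workers of fixed speeds, and Tyurin \cite{TyurinDyn} treats arbitrary speeds. The closest result to ours is that of Tyurin \cite{TyurinGap}. When only the sum is assumed $L$-smooth, he shows that the noise-free part of the optimal time is $\Theta(\tau_{\max}R\sqrt{L/\epsilon})$. That class allows the slowest worker to hold all the curvature, in which case our formula gives the same answer. We show that the dependence on $\tau_{\max}$ improves once each component has its own smoothness bound. These works also cover gradient noise, which we do not.

\paragraph{Aggregated gradients and gradient extrapolation.}
Incremental aggregated gradient methods use the same protocol as ours and have non-accelerated guarantees \cite{GOP,VGO}. Mishchenko, Iutzeler, and Malick \cite{MIM} remove the need for a delay bound. Wu et al.\ \cite{Wu} choose stepsizes from the observed delays; our clock is an accelerated, component-wise relative of their rule. The correction that \TEMPO\ applies when a gradient arrives is the gradient extrapolation of Lan and Zhou \cite{LZ}. Their accelerated analysis samples workers at random and uses fresh gradients. The new ingredients in \TEMPO\ are the clock and a primal step that is tied to all outstanding query points at once.

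\paragraph{Gradient sliding.}
Lan and Ouyang \cite{LO} separate the gradient complexities of two smooth components by nested loops. Kovalev and Borodich \cite{KB} treat $n$ components recursively, allow monotone operators as well, and incur the factor $6^n$.

\paragraph{Lower-bound techniques.}
Our hard instances descend from the chain quadratic \cite{Nesterov}, which Arjevani and Shamir \cite{AS} split among machines. We hide the chain by a random rotation and a flat region, following Woodworth and Srebro \cite{WS}. What is new is a chain whose links have many ranges and whose nodes have masses fitted to the schedule. Its analysis uses discrete forms of two classical devices, Riesz's rising-sun argument and Moser's logarithmic test function. Formula \eqref{eq:modulus} is a cubic analogue of the extremal length of a network \cite{Duffin}.

\subsection{Organization}
Section~\ref{sec:prelim} defines the model and the method and states the main theorem. Section~\ref{sec:lower} proves the lower bounds. Sections~\ref{sec:strong} and~\ref{sec:convex} prove the upper bounds for $\mu>0$ and $\mu=0$. Section~\ref{sec:time} derives \eqref{eq:modulus} and the time complexities. Appendix~\ref{app:proofs} proves three supporting lemmas.

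\subsection{Notation}
The norm is Euclidean and $[n]:=\{1,\dots,n\}$. For a vector $q$ and an index set $I$, we write $q(I):=\sum_{j\in I}q_j$. We use the even function
\[
 \phi(u):=e^u+e^{-u}-2=4\sinh^2(u/2).
\]
Its power series shows that $\phi(u)\ge u^2$ and that $\phi(cu)\ge c^2\phi(u)$ for $c\ge1$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The schedule and the algorithm}

\paragraph{Schedules.}
A \emph{schedule} is a sequence of nonempty sets $S_1,S_2,\ldots\subseteq[n]$ with $S_1=[n]$. Initially all workers receive $x_0$. At iteration $k$, each worker in $S_k$ returns the gradient at the last point it received. The server then computes $x_k$ and sends it to these workers.

The \emph{contacts} of worker $i$ are $0$ and the indices $k$ with $i\in S_k$. For $k\ge1$, let $s_i(k)$ be the last contact that is at most $k$, and let $r_i(k)$ be the contact before it. The newest available gradient of $f_i$ is
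\[
 g_{i,k}:=\nabla f_i(x_{r_i(k)}),
\]
and the next one will be evaluated at $x_{s_i(k)}$. The \emph{anchors} at iteration $k$ are the $2n$ pairs
\[
 \W_k:=\{(i,r_i(k)),\ (i,s_i(k)):\ i\in[n]\}.
\]
For $k\ge2$, each $i\in S_k$ \emph{retires} the anchor $(i,r_i(k-1))$ and creates the anchor $(i,k)$. Each anchor is therefore present during an interval of iterations.

\paragraph{The clock.}
Let $t_0=0$. For $k\ge1$, let $t_k>t_{k-1}$ solve
\begin{align}
 \sum_{(i,s)\in\W_k}L_i\,\phi(t_k-t_s)&=\mu &&\text{if }\mu>0,\label{eq:clock-sc}\\
 \sum_{(i,s)\in\W_k}L_i\,\bigl(t_k-t_s^3/t_k^2\bigr)^2&=1 &&\text{if }\mu=0.\label{eq:clock-c}
\end{align}
Terms with $s=k$ vanish identically. The other terms are continuous, increasing and unbounded in $t_k$. As $t_k\downarrow t_{k-1}$, the left side tends to $0$ if $k=1$. If $k\ge2$, it tends to the right side minus the positive contributions of the retired anchors. Hence $t_k$ exists and is unique. Since $t_k-t_s\le t_k-t_s^3/t_k^2\le3(t_k-t_s)$, equation \eqref{eq:clock-c} implies
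\begin{equation}\label{eq:clock-two}
 \frac19\le\sum_{(i,s)\in\W_k}L_i(t_k-t_s)^2\le1 .
\end{equation}

\paragraph{The method.}
Define weights $A_k$ for $k\ge0$, and $\gamma_{w,k}$ and $m_k$ for $k\ge1$ and $w=(i,s)\in\W_k$, by
\[
\begin{array}{llll}
 A_k=e^{t_k},&\quad\gamma_{w,k}=L_i/A_s,&\quad m_k=\mu A_k&\qquad\text{if }\mu>0,\\[3pt]
 A_k=t_k^3,&\quad\gamma_{w,k}=32L_i/A_k,&\quad m_k=32t_k&\qquad\text{if }\mu=0.
\end{array}
\]
Put $m_0:=0$, $a_k:=A_k-A_{k-1}$ and $b_{w,k}:=A_k-A_s$. In both cases $\gamma_{w,k}$ is nonincreasing in $k$, and the clock equation is equivalent to
\begin{equation}\label{eq:mass}
 \sum_{w\in\W_k}\gamma_{w,k}\,b_{w,k}^2=m_k .
\end{equation}
Starting from $h_0=0$, \TEMPO\ determines $(h_k,x_k,z_k,\xi_k)$ from
\begin{gather}
 h_k=h_{k-1}+a_k\Bigl(\xi_k+\sum_{i=1}^ng_{i,k}\Bigr)
 +\sum_{i\in S_k}\bigl(A_{k-1}-A_{r_i(k-1)}\bigr)(g_{i,k}-g_{i,k-1}),\label{eq:h}\\
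 \sum_{w=(i,s)\in\W_k}\gamma_{w,k}\,b_{w,k}\,(A_kx_k-A_sx_s)=m_kx_0-h_k,\label{eq:x}\\
 A_kx_k=A_{k-1}x_{k-1}+a_kz_k,\qquad \xi_k\in\partial\psi(z_k).\label{eq:z}
\end{gather}
The last sum in \eqref{eq:h} is omitted when $k=1$. It replaces an old gradient by the new one retroactively, back to the iteration at which the old one was requested.

When $\psi=0$, we have $\xi_k=0$ and the update is explicit. In general, substitute \eqref{eq:h} and \eqref{eq:z} into \eqref{eq:x} and divide by $a_k$. The result has the form $\Gamma_kz_k+\xi_k=\Gamma_k\widehat z_k$, where $\Gamma_k:=\sum_w\gamma_{w,k}b_{w,k}>0$ and $\widehat z_k$ is known. Thus $z_k=\operatorname{prox}_{\psi/\Gamma_k}(\widehat z_k)$. The vector sums can be maintained incrementally. An iteration then costs one scalar equation, one proximal step, and $\cO(d)$ operations per arriving gradient.

\subsection{Competing methods and the main theorem}

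The lower bounds apply to a much stronger class of methods. Fix an integer $B\ge1$. A \emph{randomized method} is any measurable procedure with a random seed that knows the entire schedule and the values $L_i,\mu,R,\Delta$. At iteration $k$, it chooses up to $B$ arbitrary points for each $i\in S_k$, using all answers from iterations before $k$. It then receives the values and gradients of $f_i$ at these points. After iteration $K$ it outputs any point $\widehat x_K$. No span condition and no bound on the queries is imposed.

\begin{theorem}[Minimax rates on every schedule]\label{thm:main}
Fix $L_1,\dots,L_n>0$, $\mu\ge0$, a schedule, and integers $K,B\ge1$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item On every instance of \eqref{eq:problem}, \TEMPO\ satisfies
\[
 F(x_K)-F_*\le\begin{cases}32R^2/t_K^2,&\mu=0,\\ 2e^{-t_K}\Delta,&\mu>0.\end{cases}
\]
\item In every sufficiently large dimension, every randomized method has an instance with $\psi=0$ and any prescribed $R>0$ on which
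\[
 \E F(\widehat x_K)-F_*\ge\begin{cases}10^{-11}R^2/t_K^2,&\mu=0,\\ \frac1{20}e^{-3328\,t_K}\Delta,&\mu>0.\end{cases}
\]
\end{enumerate}
\end{theorem}

Part (a) holds for each realized schedule, so it also covers random delays and delays that depend on the iterates. In part (b), the instance depends on the schedule. That part therefore does not restrict methods that draw the order of the workers at random after the instance is fixed, as in \cite{LZ}.

\section{Lower bounds: a hard instance for every schedule}\label{sec:lower}

Throughout this section, $x_0=0$ and $\psi=0$. Put $N:=K+1$ and replace $S_N$ by $[n]$; this does not affect the first $K$ iterations. Both lower bounds follow from the next statement.

\begin{proposition}[A clock that exhausts the budget limits progress]\label{prop:lower}
Let $\mu>0$, and let $0=\theta_0<\theta_1<\dots<\theta_N$ satisfy
\begin{equation}\label{eq:saturate}
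 \sum_{(i,s)\in\W_k}L_i\,\phi(\theta_k-\theta_s)\ge\mu,\qquad1\le k\le N .
\end{equation}
In every sufficiently large dimension there is a distribution on instances, all with the same $R>0$ and $\Delta>0$, under which every randomized method satisfies
\[
 \E[F(\widehat x_K)-F_*]\ge\tfrac1{20}e^{-1664\,\theta_N}\Delta .
\]
\end{proposition}

The instance has one hidden direction for each \emph{node} $j\in\{1,\dots,N\}$, and direction $j$ will stay hidden until iteration $j$. A \emph{job} of worker $i$ is an interval of nodes $J=[a,b]$ whose endpoints $1\le a<b\le N$ are consecutive contacts of $i$. We write $L_J:=L_i$ and say that $J$ \emph{covers} $k$ if $a<k\le b$. The function $f_i$ will couple the nodes within each job of worker $i$. The task is to make the coupling strong enough that the minimizer has a large component at node $N$.

\subsection{Fitting node masses to the schedule}

Set $V:=8\theta_N$. The next two lemmas are proved in Appendix~\ref{app:proofs}.

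\begin{lemma}[A light cover by jobs]\label{lem:cover}
There are weights $c_J\ge0$ and lengths $\ell_J>0$ such that
\[
 c_J\le\frac{2L_J\phi(\ell_J)}\mu,\qquad
 \sum_{J\text{ covers }k}c_J\ge1\quad(2\le k\le N),\qquad
 \sum_Jc_J\ell_J\le V .
\]
\end{lemma}

\begin{lemma}[Node masses]\label{lem:masses}
There are $q_1,\dots,q_N>0$ with $q_N\ge V$ and $\sum_jq_j\le10V$ that have the following property. For each $2\le k\le N$, the jobs $J=[a,b]$ that cover $k$ and satisfy
\[
 q([a,k-1])\ge\ell_J\quad\text{and}\quad q([k,b])\ge\ell_J
\]
have total weight at least $1/2$.
\end{lemma}

For $Y\in\R^N$, define the energy of a job by
\[
 \mathcal E_J(Y):=\sum_{j,l\in J,\ j<l}\frac{q_jq_l}{q(J)}\,\phi(Y_j-Y_l).
\]
A profile of small total energy cannot drop much between the two ends of the chain.

\begin{lemma}[End-to-end inequality]\label{lem:poincare}
Every $Y\in\R^N$ satisfies
\[
 Y_1-Y_N\le40V+\frac{16}{5\mu}\sum_JL_J\,\mathcal E_J(Y).
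\]
\end{lemma}

\begin{proof}
We may assume $Y_1>Y_N$. Call $J$ \emph{balanced at level} $y$ if both $J\cap\{Y>y\}$ and $J\cap\{Y\le y\}$ have $q$-mass at least $\ell_J/2$. The levels at which $J$ is balanced form a bounded interval, possibly empty. Let $\delta_J$ be its length.

\emph{Step 1: at each level, many jobs are balanced.}
Fix $y\in[Y_N,Y_1)$. Let $\sigma_j=1$ if $Y_j>y$ and $\sigma_j=-1$ otherwise. Choose $k\in\{1,\dots,N+1\}$ to maximize $\sum_{j<k}\sigma_jq_j$. Since $\sigma_1=1$ and $\sigma_N=-1$, we have $2\le k\le N$. By maximality, $\{Y>y\}$ carries at least half the mass of every interval $[a,k-1]$. Likewise, $\{Y\le y\}$ carries at least half the mass of every interval $[k,b]$. So the jobs supplied by Lemma~\ref{lem:masses} for this $k$ are balanced at level $y$. Integrating over $y$ gives
\begin{equation}\label{eq:coarea}
 \tfrac12(Y_1-Y_N)\le\sum_Jc_J\delta_J .
\end{equation}

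\emph{Step 2: a job that is balanced at many levels has large energy.}
Suppose $\delta_J>20\ell_J$, and let $y_-<y_+$ be the endpoints of its interval. Within $J$, the sets $\{Y\le y_-\}$ and $\{Y\ge y_+\}$ each have mass at least $\ell_J/2$. Let $\bar y:=(y_-+y_+)/2$. At least one of $\{Y\ge\bar y\}$ and $\{Y\le\bar y\}$ has mass $q(J)/2$ or more within $J$. Pairing that set with the opposite extreme set gives
\[
 \mathcal E_J(Y)\ge\frac{\ell_J}4\,\phi(\delta_J/2)
 \ge\frac{\ell_J}4\Bigl(\frac{\delta_J}{2\ell_J}\Bigr)^2\phi(\ell_J)
 \ge\frac54\,\delta_J\,\phi(\ell_J).
\]
By Lemma~\ref{lem:cover}, such a job has $c_J\delta_J\le\frac8{5\mu}L_J\mathcal E_J(Y)$. The other jobs contribute at most $20\sum_Jc_J\ell_J\le20V$ to the right side of \eqref{eq:coarea}.
\end{proof}

\subsection{The quadratic instance}

For $y\in\R^N$, write $X_j:=y_j/\sqrt{q_j}$. For $\beta>0$, define
\begin{equation}\label{eq:Q}
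 Q(y):=\frac14\sum_JL_J\sum_{j,l\in J,\ j<l}\frac{q_jq_l}{q(J)}(X_j-X_l)^2+\frac\mu2\norm y^2-\beta X_1 .
\end{equation}

\begin{lemma}[The minimizer reaches the last node]\label{lem:quadratic}
The minimizer $y^*$ of $Q$ has positive entries and satisfies
\[
 \frac\mu2(y_N^*)^2\ge\frac1{10}e^{-1664\,\theta_N}\bigl(Q(0)-Q(y^*)\bigr).
\]
\end{lemma}

\begin{proof}
For $j\ne l$, put $\omega_{jl}:=\sum_{J\ni j,l}L_Jq_jq_l/(2q(J))$. The optimality conditions are
\begin{equation}\label{eq:kkt}
 \sum_{l\ne j}\omega_{jl}(X_j-X_l)+\mu q_jX_j=\beta\,\mathbf 1_{\{j=1\}} .
\end{equation}
The graph with weights $\omega_{jl}$ is connected. By the discrete maximum principle, $0<X_j\le X_1$ for all $j$. The claim is invariant under scaling of $\beta$, so assume $X_1=1$. Summing \eqref{eq:kkt} over $j$ gives $\beta=\mu\sum_jq_jX_j\le10\mu V$. Hence $Q(0)-Q(y^*)=\beta/2\le5\mu V$.

Now divide \eqref{eq:kkt} by $X_j$ and sum over $j$. With $Y_j:=\log X_j$, this yields
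\[
 \frac12\sum_JL_J\,\mathcal E_J(Y)=\sum_{j<l}\omega_{jl}\Bigl(\frac{X_j}{X_l}+\frac{X_l}{X_j}-2\Bigr)=\mu\sum_jq_j-\beta\le10\mu V .
\]
Lemma~\ref{lem:poincare} gives $-\log X_N\le40V+64V=832\,\theta_N$. Therefore $(y_N^*)^2=q_NX_N^2\ge Ve^{-1664\theta_N}$, and the claim follows.
\end{proof}

\subsection{From the quadratic to all randomized methods}

The following lemma, also proved in Appendix~\ref{app:proofs}, shows that a slightly flattened and randomly rotated copy of $Q$ keeps node $N$ hidden.

\begin{lemma}[Hiding the last node]\label{lem:hide}
In every sufficiently large dimension there is a distribution on instances of \eqref{eq:problem}, all with the same $R>0$ and the same $\Delta\le1.1\,(Q(0)-Q(y^*))$, under which every randomized method satisfies
\[
 \E[F(\widehat x_K)-F_*]\ge0.7\cdot\frac\mu2(y_N^*)^2 .
\]
\end{lemma}

Lemmas~\ref{lem:quadratic} and~\ref{lem:hide} prove Proposition~\ref{prop:lower}, because $0.7/11>1/20$.

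\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Compute $t_N$ with $S_N=[n]$. Each worker has an anchor $(i,s)\in\W_N$ with $s\le K$. Hence $L\phi(t_N-t_K)\le\mu=L\phi(t_1)$ if $\mu>0$, and $L(t_N-t_K)^2\le1=Lt_1^2$ if $\mu=0$. In both cases $t_N\le t_K+t_1\le2t_K$.

If $\mu>0$, apply Proposition~\ref{prop:lower} with $\theta_k=t_k$.

If $\mu=0$, put $\mu':=(10^4t_K)^{-2}$ and $\theta_k:=3\sqrt{\mu'}\,t_k$. By \eqref{eq:clock-two} and $\phi(u)\ge u^2$, condition \eqref{eq:saturate} holds with $\mu'$ in place of $\mu$. Moreover $1664\,\theta_N\le1$. Take the instances of Proposition~\ref{prop:lower} for $\mu'$ and set
\[
 \widetilde f_i(x):=\frac12\Bigl(f_i(x)+\frac{L_i}L\cdot\frac{\mu'}2\norm x^2\Bigr).
\]
Since $\mu'\le t_1^{-2}=L$, the function $\widetilde f_i$ is convex and $L_i$-smooth. Its oracle is equivalent to that of $f_i$, and $\sum_i\widetilde f_i=F/2$. Using $\Delta\ge\mu'R^2/2$, the expected error on $F/2$ is at least $\mu'R^2/(80e)\ge10^{-11}R^2/t_K^2$.

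In both cases, the rescaling $f_i\mapsto c^2f_i(\cdot/c)$ gives any prescribed $R$. For each method, some instance in the support is at least as bad as the average.
\end{proof}

\section{Strongly convex case: acceleration on every schedule}\label{sec:strong}

We first prove an energy estimate that is valid for all $\mu\ge0$. The strongly convex bound then follows at once.

\subsection{Building blocks}

Put $Z_k:=A_k(x_k-x_*)$, and put $U_{w,k}:=Z_k-Z_s$ for $w=(i,s)\in\W_k$. By \eqref{eq:mass}, the update \eqref{eq:x} is equivalent to
\begin{equation}\label{eq:P}
 \sum_{w\in\W_k}\gamma_{w,k}b_{w,k}U_{w,k}=P_k:=m_k(x_0-x_*)-h_k .
\end{equation}
Let $\psi_\mu:=\psi+\frac\mu2\norm{\cdot-x_0}^2$. Writing $r=r_i(k)$, define
\begin{gather*}
 \Omega_k:=\frac12\sum_{w\in\W_k}\gamma_{w,k}\norm{U_{w,k}}^2,\qquad
 E_{i,k}:=A_r\bigl(f_i(x_r)-f_i(x_*)\bigr)+\ip{g_{i,k}}{Z_k-Z_r},\\
 \Phi_k:=\Omega_k+\sum_iE_{i,k}+A_k\bigl(\psi_\mu(x_k)-\psi_\mu(x_*)\bigr).
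\end{gather*}
At $k=0$, set $\Omega_0=0$, $P_0=0$ and $E_{i,0}=A_0(f_i(x_0)-f_i(x_*))$, so that $\Phi_0=A_0\Delta$.

\begin{lemma}[Two-point inequality]\label{lem:twopoint}
For all $i$ and $r\le s$,
\[
 A_s\bigl(f_i(x_s)-f_i(x_*)\bigr)\le A_r\bigl(f_i(x_r)-f_i(x_*)\bigr)+\ip{\nabla f_i(x_s)}{Z_s-Z_r}-\frac{A_r}{2L_i}\norm{\nabla f_i(x_s)-\nabla f_i(x_r)}^2 .
\]
\end{lemma}

\begin{proof}
Smooth convex functions satisfy \cite[Theorem~2.1.5]{Nesterov}
\[
 f_i(x_s)-f_i(x_r)\le\ip{\nabla f_i(x_s)}{x_s-x_r}-\frac1{2L_i}\norm{\nabla f_i(x_s)-\nabla f_i(x_r)}^2 .
\]
Multiply this by $A_r$, and add $A_s-A_r$ times $f_i(x_s)-f_i(x_*)\le\ip{\nabla f_i(x_s)}{x_s-x_*}$.
\end{proof}

\begin{lemma}[Energy estimate]\label{lem:energy}
For $k\ge1$,
\begin{equation}\label{eq:step}
 \Phi_k-\Phi_{k-1}\le\frac{m_k-m_{k-1}-\mu a_k}2R^2
 +\frac12\sum_{w=(i,r)\text{ retired at }k}\Bigl(\frac1{\gamma_{w,k-1}}-\frac{A_r}{L_i}\Bigr)\norm{g_{i,k}-g_{i,k-1}}^2,
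\end{equation}
where the sum is empty for $k=1$. Moreover, for $0<\sigma\le1$,
\begin{equation}\label{eq:final}
 A_k\bigl(F(x_k)-F_*\bigr)+(1-\sigma)\Omega_k\le\Phi_k
 +\frac12\sum_{\substack{w=(i,r)\\ r=r_i(k)}}\Bigl(\frac1{\sigma\gamma_{w,k}}-\frac{A_r}{L_i}\Bigr)\norm{\nabla f_i(x_k)-g_{i,k}}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $z:=z_k-x_*$, so that $Z_k-Z_{k-1}=a_kz$. For $w\in\W_{k-1}$, put $d_w:=U_{w,k-1}-b_{w,k-1}z$. Sums over $\W_0$ are empty.

\emph{Step 1: the quadratic term.}
By \eqref{eq:mass} and \eqref{eq:P}, for $j\in\{k-1,k\}$,
\begin{equation}\label{eq:variance}
 \Omega_j-\ip{P_j}z+\frac{m_j}2\norm z^2=\frac12\sum_{w\in\W_j}\gamma_{w,j}\norm{U_{w,j}-b_{w,j}z}^2 .
\end{equation}
If $w$ belongs to both $\W_{k-1}$ and $\W_k$, then $U_{w,k}-b_{w,k}z=d_w$, and its coefficient $\gamma$ does not increase. For every other $w\in\W_k$ this vector is zero; this includes all anchors when $k=1$. Subtract the two identities \eqref{eq:variance} and use $2\ip{x_0-x_*}z-\norm z^2=R^2-\norm{z_k-x_0}^2$. This gives
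\begin{equation}\label{eq:dOmega}
 \Omega_k-\Omega_{k-1}\le-\ip{h_k-h_{k-1}}z+\frac{m_k-m_{k-1}}2\bigl(R^2-\norm{z_k-x_0}^2\bigr)-\frac12\sum_{w\text{ retired at }k}\gamma_{w,k-1}\norm{d_w}^2 .
\end{equation}

\emph{Step 2: the smooth components.}
If $k=1$ or $i\notin S_k$, then $E_{i,k}-E_{i,k-1}=a_k\ip{g_{i,k}}z$. Otherwise let $w=(i,r)$ be the retired anchor, and put $s:=r_i(k)$ and $\delta:=g_{i,k}-g_{i,k-1}$. Lemma~\ref{lem:twopoint} gives
\[
 E_{i,k}-E_{i,k-1}\le a_k\ip{g_{i,k}}z+\ip\delta{U_{w,k-1}}-\frac{A_r}{2L_i}\norm\delta^2 .
\]
By the definition of $d_w$ and Young's inequality,
\[
 \ip\delta{U_{w,k-1}}\le(A_{k-1}-A_r)\ip\delta z+\frac{\gamma_{w,k-1}}2\norm{d_w}^2+\frac{\norm\delta^2}{2\gamma_{w,k-1}} .
\]

\emph{Step 3: the regularizer.}
By convexity and \eqref{eq:z}, the last term of $\Phi$ increases by at most
\[
 a_k\bigl(\psi_\mu(z_k)-\psi_\mu(x_*)\bigr)\le a_k\ip{\xi_k}z-\frac{\mu a_k}2\bigl(R^2-\norm{z_k-x_0}^2\bigr).
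\]

By \eqref{eq:h}, the inner products with $z$ in Steps 2 and 3 add up to $\ip{h_k-h_{k-1}}z$. They cancel against \eqref{eq:dOmega}, and so do the terms in $\norm{d_w}^2$. For both choices of weights, $m_k-m_{k-1}-\mu a_k\ge0$, so we may drop the remaining term in $\norm{z_k-x_0}^2$. This proves \eqref{eq:step}.

For \eqref{eq:final}, let $r=r_i(k)$, $w=(i,r)$ and $\delta:=\nabla f_i(x_k)-g_{i,k}$. Lemma~\ref{lem:twopoint} with $s=k$ gives
\[
 A_k\bigl(f_i(x_k)-f_i(x_*)\bigr)\le E_{i,k}+\ip\delta{U_{w,k}}-\frac{A_r}{2L_i}\norm\delta^2 .
\]
Bound the inner product by $\frac{\sigma\gamma_{w,k}}2\norm{U_{w,k}}^2+\frac1{2\sigma\gamma_{w,k}}\norm\delta^2$ and sum over $i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(a) for \texorpdfstring{$\mu>0$}{mu>0}}

Here $\gamma_{(i,r),k}=L_i/A_r$. The sum in \eqref{eq:step} therefore vanishes, and so does the sum in \eqref{eq:final} when $\sigma=1$. The quantity $m_k-m_{k-1}-\mu a_k$ equals $\mu$ for $k=1$ and $0$ for $k\ge2$. Since $A_0=1$, strong convexity gives
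\[
 e^{t_K}\bigl(F(x_K)-F_*\bigr)\le\Phi_K\le\Delta+\frac\mu2R^2\le2\Delta .\tag*{$\square$}
\]

\section{Acceleration on every schedule for smooth convex objectives}\label{sec:convex}

When $\mu=0$, the sums in Lemma~\ref{lem:energy} need not vanish. A positive term occurs only if the weight $A_k$ grows by a large factor during the life of one anchor. The clock equation limits the total effect of such anchors.

\begin{lemma}[Long-lived anchors]\label{lem:old}
Let $\mu=0$, and let $\mathcal B$ be a set of anchors. Suppose that each $w=(i,r)\in\mathcal B$ has an index $e(w)\le K$ with $w\in\W_{e(w)}$ and $A_r<A_{e(w)}/16$. Then $\sum_{w=(i,r)\in\mathcal B}L_iA_{e(w)}\le32t_K$.
\end{lemma}

\begin{proof}
Fix $u=2^{-j}t_K$ with $j\ge0$, and consider the anchors with $t_{e(w)}\in(u/2,u]$. If there are any, let $k$ be the smallest of their indices $e(w)$. Each of them has $t_r^3<u^3/16<t_k^3/2$. Hence $r<k\le e(w)$, so that $w\in\W_k$. Also $t_k-t_r^3/t_k^2>t_k/2>u/4$. By \eqref{eq:clock-c}, the constants $L_i$ of these anchors sum to at most $16/u^2$. They therefore contribute at most $16u$. Summing over $j$ proves the claim.
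\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) for $\mu=0$]
Let $\rho_K:=\max_{0\le k\le K}\norm{x_k-x_*}$. Sum \eqref{eq:step} over $k\le K$, and add \eqref{eq:final} with $k=K$ and $\sigma=1/2$. Note that $\Phi_0=0$.

Each anchor $w=(i,r)$ occurs at most once in the resulting sums. Put $e(w)=k-1$ if it is retired at iteration $k$, and $e(w)=K$ if it occurs in \eqref{eq:final}. Its coefficient is at most $(A_{e(w)}/16-A_r)/(2L_i)$, and the associated gradient difference has norm at most $2L_i\rho_K$. Its term is thus nonpositive unless $A_r<A_{e(w)}/16$, in which case it is at most $L_iA_{e(w)}\rho_K^2/8$. Lemma~\ref{lem:old} gives
\begin{equation}\label{eq:convex-energy}
 t_K^3\bigl(F(x_K)-F_*\bigr)+\tfrac12\Omega_K\le16t_KR^2+4t_K\rho_K^2\qquad\text{for every }K\ge1 .
\end{equation}

It remains to bound $\rho_K$. Put $v_k:=x_0-h_k/m_k$, so that $P_k=m_k(v_k-x_*)$. By \eqref{eq:mass}, \eqref{eq:P} and the Cauchy--Schwarz inequality,
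\[
 \Omega_k\ge\frac{\norm{P_k}^2}{2m_k}=16t_k\norm{v_k-x_*}^2 .
\]
Applying \eqref{eq:convex-energy} at each $k\le K$ gives $\norm{v_k-x_*}^2\le2R^2+\rho_K^2/2$. Next, \eqref{eq:x} reads
\[
 A_k\Gamma_kx_k=m_kv_k+\sum_{w=(i,s)\in\W_k,\ s<k}\gamma_{w,k}b_{w,k}A_sx_s .
\]
By \eqref{eq:mass}, the nonnegative coefficients on the right sum to $A_k\Gamma_k$. By induction, $x_k$ lies in the convex hull of $x_0,v_1,\dots,v_k$. Hence $\rho_K^2\le2R^2+\rho_K^2/2$, that is, $\rho_K^2\le4R^2$. Substituting this into \eqref{eq:convex-energy} gives $F(x_K)-F_*\le32R^2/t_K^2$.
\end{proof}

\section{Time complexity with explicit constants}\label{sec:time}

\subsection{The value of a schedule}

The \emph{blocks} of worker $i$ are the maximal subintervals of $\{1,\dots,K\}$ on which $r_i(\cdot)$ is constant. Let $\Mod_K$ be as in \eqref{eq:modulus}. If worker $i$ has at most $n_i$ blocks, then Jensen's inequality gives
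\begin{equation}\label{eq:jensen}
 \Mod_K\ge\sum_iL_i/n_i^2 .
\end{equation}

\begin{proposition}[The clock solves \eqref{eq:modulus} up to a constant]\label{prop:modulus}
The clock \eqref{eq:clock-c} satisfies
\[
 \frac1{9\cdot18^3\,t_K^2}\le\Mod_K\le\frac3{t_K^2}.
\]
Consequently, the minimax error for $\mu=0$ is $\Theta(R^2\Mod_K)$.
\end{proposition}

\begin{proof}
For a block $I$ of worker $i$ on which $r_i(\cdot)=r$, put $L_I:=L_i$ and $\ell_I:=t_{\max I}-t_r$. The anchor $(i,r)$ lies in $\W_k$ for $r<k\le\max I$, and
\[
 \sum_{r<k\le\max I}(t_k-t_r)^2(t_k-t_{k-1})\ge\ell_I^3/3 .
\]
Distinct blocks have distinct anchors. Multiplying the upper bound in \eqref{eq:clock-two} by $t_k-t_{k-1}$ and summing over $k\le K$ therefore gives $\sum_IL_I\ell_I^3\le3t_K$. The choice $p_k=(t_k-t_{k-1})/t_K$ has $p(I)\le\ell_I/t_K$, which proves the upper bound on $\Mod_K$.

The lower bound in \eqref{eq:clock-two} gives $1\le18\sum_{I\ni k}L_I\ell_I^2$ for each $k\le K$. Average this with an optimal $p$ and apply H\"older's inequality:
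\[
 1\le18\sum_IL_I\ell_I^2\,p(I)\le18\,(3t_K)^{2/3}\,\Mod_K^{1/3}.\qedhere
\]
\end{proof}

\subsection{Workers with different speeds}

Let iteration $k$ take place at wall-clock time $T_k$, with $0=T_1<T_2<\cdots$ and $T_k\to\infty$. Time is measured from the end of the initial round, which itself takes at most $\tau_{\max}$. Server computation takes no time. Put $\Lambda:=\sum_iL_i\tau_i^2$. For $\mu>0$, let $\lambda>0$ solve \eqref{eq:dispersion}, that is, $\sum_iL_i\phi(\lambda\tau_i)=\mu$.

\begin{theorem}[Optimal time complexity]\label{thm:time}
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item Suppose that consecutive arrivals from worker $i$ are at most $\tau_i$ apart. Without knowing the $\tau_i$, \TEMPO\ has at time $T>0$ an iterate with error at most
\[
 2304\,\Lambda R^2/T^2\quad(\mu=0),\qquad 2e^{-\lambda T/\sqrt8}\Delta\quad(\mu>0).
\]
\item Suppose that worker $i$ performs one evaluation at a time and needs time $\tau_i$ for each. Let $T\ge\tau_{\max}$. In sufficiently large dimension, every randomized procedure, even one that decides when to start or abandon evaluations, has worst-case expected error at time $T$ at least
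\[
 10^{-13}\Lambda R^2/T^2\quad(\mu=0),\qquad \tfrac1{20}e^{-4992\,\lambda T}\Delta\quad(\mu>0).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Put $\alpha:=(18\Lambda)^{-1/2}$ if $\mu=0$ and $\alpha:=\lambda/\sqrt2$ if $\mu>0$. For each $k\ge1$, the clock equations give, respectively,
\[
 \sum_iL_i(t_k-t_{r_i(k)})^2\ge\alpha^2\sum_iL_i\tau_i^2,\qquad
 \sum_iL_i\,\phi\bigl(\sqrt2\,(t_k-t_{r_i(k)})\bigr)\ge\sum_iL_i\phi(\lambda\tau_i).
\]
In either case some worker $i$ has $t_k-t_r\ge\alpha\tau_i$, where $r=r_i(k)$. The arrival bound gives $T_{k+1}\le T_{s_i(k)}+\tau_i\le T_{r+1}+2\tau_i$. Starting from $t_0=0=T_1$, induction yields $t_k\ge\alpha T_{k+1}/2$. If $T_K\le T<T_{K+1}$, then $t_K\ge\alpha T/2$, and Theorem~\ref{thm:main}(a) applies.

(b) Consider the schedule in which worker $i$ reports at the multiples of $\tau_i$, and let $T_K\le T<T_{K+1}$. An evaluation started at time $u$ cannot finish before the first multiple of $\tau_i$ that exceeds $u$. Submit its query at that contact. The query depends only on earlier iterations, and the answer arrives no later than it would have. Hence a randomized method on this schedule, with $B=1$, can simulate the procedure.

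Worker $i$ has at most $1+T/\tau_i\le2T/\tau_i$ blocks. For $\mu=0$, inequality \eqref{eq:jensen} and Proposition~\ref{prop:modulus} give $t_K^{-2}\ge\Lambda/(12T^2)$, and Theorem~\ref{thm:main}(b) applies. For $\mu>0$, set $\theta_k:=\lambda(T_k+\tau_{\max})$ for $1\le k\le K$ and $\theta_N:=\lambda(T+2\tau_{\max})\le3\lambda T$. Then $\theta_k-\theta_{r_i(k)}\ge\lambda\tau_i$ for all $i$ and $1\le k\le N$. So \eqref{eq:saturate} holds, and Proposition~\ref{prop:lower} applies.
\end{proof}

Since $u^2\le\phi(u)\le1.1u^2$ on $[0,1]$, we have
\[
 \min\Bigl\{\frac1{\tau_{\max}},\sqrt{\frac\mu{1.1\Lambda}}\Bigr\}\le\lambda\le\sqrt{\frac\mu\Lambda}.
\]
This gives the time bounds stated in the introduction. Synchronous methods correspond to $\tau_i=\tau_{\max}$ for all $i$. By part (b), they cannot do better than $L\tau_{\max}^2$ in place of $\Lambda$.

\begin{remark}[A common fixed delay]
Let $f$ be $L$-smooth and $\mu$-strongly convex, with $\kappa=L/\mu$. Split $f-\frac\mu2\norm{\cdot-x_0}^2$ equally among $n=\tau+1$ workers that report in cyclic order. After the first cycle, every iteration receives one gradient with delay $\tau$, as in \cite{DREAM}. Theorem~\ref{thm:time}(a), with time counted in iterations, gives the complexity $\cO((\tau+1)\sqrt\kappa\log(2\Delta/\epsilon))$ for every $\kappa\ge1$. Unlike \textsf{DREAM}, \TEMPO\ stores past query points and gradients.
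\end{remark}

\subsection{Separate gradient budgets}

\begin{corollary}[Optimal sliding for $n$ components]\label{cor:sliding}
Let $\mu=0$, and let $N_1,\dots,N_n$ be positive integers. With $N_i$ evaluations of each $\nabla f_i$, \TEMPO\ attains
\[
 F(x)-F_*\le2304\,R^2\sum_{i=1}^n\frac{L_i}{N_i^2}.
\]
In sufficiently large dimension, every randomized procedure that evaluates each $f_i$ at most $N_i$ times, in an order fixed in advance, has worst-case expected error at least $10^{-13}R^2\sum_iL_i/N_i^2$.
\end{corollary}

\begin{proof}
For the upper bound, let worker $i$ report at the multiples of $\tau_i=1/N_i$, and let $T\uparrow1$ in Theorem~\ref{thm:time}(a). For the lower bound, prepend the free round $S_1=[n]$ to the given order. Worker $i$ then has at most $2N_i$ blocks. Apply \eqref{eq:jensen}, Proposition~\ref{prop:modulus} and Theorem~\ref{thm:main}(b).
\end{proof}

In particular, the budgets $N_i=\lceil48R\sqrt{nL_i/\epsilon}\,\rceil$ suffice for error $\epsilon$.

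\section{Conclusion}

For sums of smooth convex functions with exact gradients, one scalar clock determines how much an asynchronous schedule is worth. The clock can be computed online, and \TEMPO\ attains the corresponding rate. Advance knowledge of the schedule, fresh query points, larger batches of queries and randomized queries improve the convex rate, or the strongly convex exponent, by at most a universal factor. For workers of fixed speeds, the governing quantity is $\sum_iL_i\tau_i^2$.

We have not optimized the constants, and those in the lower bounds are far from the upper ones. The lower bounds also require high dimension. The main question left open is the optimal rate when the gradients are noisy as well as delayed. It would also be useful to remove the need to know the constants $L_i$, and to treat networks without a server.

\appendix
\section{Proofs of the lemmas used in the lower bound}\label{app:proofs}

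\subsection{Proof of Lemma~\ref{lem:cover}}

For an anchor $w=(i,s)$ with $s<N$, let $e(w)$ be the last $k\le N$ with $w\in\W_k$. Say that $w$ covers the indices $s<k\le e(w)$, and put $\ell_w:=\theta_{e(w)}-\theta_s>0$. Consider weights $c_w$ such that
\[
 0\le c_w\le\frac{L_i\phi(\ell_w)}\mu,\qquad
 \operatorname{load}(k):=\sum_{w\text{ covers }k}c_w\ge1\quad(1\le k\le N).
\]
By \eqref{eq:saturate}, the largest allowed weights are feasible. Choose feasible weights that minimize $\sum_wc_w$.

Call $k$ \emph{tight} if its load equals $1$. By minimality, every anchor with $c_w>0$ covers a tight index. An anchor covers an interval. So if it has positive weight and covers $k$, it also covers the nearest tight index $\le k$ or the nearest tight index $\ge k$. Hence $\operatorname{load}(k)\le2$ for all $k$, and
\[
 \sum_wc_w\ell_w=\sum_{k=1}^N(\theta_k-\theta_{k-1})\operatorname{load}(k)\le2\theta_N .
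\]

Let $J=[a,b]$ be a job of worker $i$, and let $a^-$ be the contact before $a$. The only anchors of this worker that can cover an index in $(a,b]$ are $(i,a^-)$ and $(i,a)$. Let $w$ be one of these two with the larger weight, and put $c_J:=2c_w$ and $\ell_J:=\ell_w$. The first two claims of the lemma follow. Each anchor is chosen for at most two jobs, so $\sum_Jc_J\ell_J\le8\theta_N=V$. \qed

\subsection{Proof of Lemma~\ref{lem:masses}}

Start with $q'=0\in\R^N$ and process $k=2,\dots,N$ in order. Call a job $J=[a,b]$ that covers $k$ \emph{deficient} if $q'([a,k-1])<\ell_J$. Raise $q'_{k-1}$ from zero to the least value at which the deficient jobs have total weight at most $1/4$.

During this step the entries $q'_j$ with $j\ge k$ are still zero. So while $q'_{k-1}$ is being raised, the quantity
\[
 \sum_Jc_J\min\{\ell_J,q'(J)\}
\]
grows at rate greater than $1/4$. This quantity never exceeds $V$, and therefore $\sum_jq'_j\le4V$.

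The same procedure run from right to left gives $q''$ with $\sum_jq''_j\le4V$. For each $k$, the jobs that cover $k$ and have $q''([k,b])<\ell_J$ then have total weight at most $1/4$. Put
\[
 q_j:=q'_j+q''_j+V/N+V\,\mathbf 1_{\{j=N\}} .
\]
The jobs that cover $k$ have total weight at least $1$, and each of the two conditions in the lemma fails for weight at most $1/4$. \qed

\subsection{Proof of Lemma~\ref{lem:hide}}

\emph{Step 1: the instances.}
Let $u_1,\dots,u_N$ be a uniformly random orthonormal family in $\R^d$. For a job $J$, let $\Pi_J$ be the orthogonal projector onto
\[
 \Bigl\{\sum_{j\in J}y_ju_j:\ \sum_{j\in J}\sqrt{q_j}\,y_j=0\Bigr\}.
\]
With $y_j=\ip{u_j}x$, the inner sum in \eqref{eq:Q} equals $\norm{\Pi_Jx}^2$. Hence
\[
 \overline Q(x):=\frac14\sum_JL_J\norm{\Pi_Jx}^2+\frac\mu2\norm x^2-\frac\beta{\sqrt{q_1}}\ip{u_1}x
\]
has the minimizer $\bar x:=\sum_jy_j^*u_j$ and the minimum value $Q(y^*)$.

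Number the jobs of each worker consecutively. Jobs of one worker with the same parity are disjoint. Put $\rho:=2\norm{y^*}$. For $\eta>0$ and $\pi\in\{0,1\}$, define
\begin{gather*}
 C_{i,\pi}:=\bigl\{x:\ \norm x\le\rho,\ \ \norm{\Pi_Jx}\le\eta\text{ for all jobs $J$ of worker $i$ with parity $\pi$}\bigr\},\\
 f_i(x):=\frac{L_i}4\bigl(\dist^2(x,C_{i,0})+\dist^2(x,C_{i,1})\bigr)-\frac\beta{n\sqrt{q_1}}\ip{u_1}x .
\end{gather*}
The squared distance to a nonempty closed convex set is convex and $2$-smooth. So $f_i$ is convex and $L_i$-smooth.

If $\norm x\le\rho$, then $\dist^2(x,C_{i,\pi})=\sum_J(\norm{\Pi_Jx}-\eta)_+^2$, where the sum runs over the jobs in the definition of $C_{i,\pi}$. Indeed, their projectors have orthogonal ranges, and shrinking these components of $x$ keeps it in the ball. Consequently $0\le\overline Q-F\le\zeta:=NL\rho\eta/2$ on the ball.

By strong convexity of $\overline Q$, the minimizer of $F$ over the ball is within $\sqrt{2\zeta/\mu}$ of $\bar x$. For small $\eta$ it is an interior point, and so it equals $x_*$. Also $F_*\ge Q(y^*)-\zeta$ and $F(0)=Q(0)=0$. We can therefore fix $\eta$, independently of $d$, so that
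\[
 \norm{x_*}\le\rho,\qquad \ip{u_N}{x_*}\ge0.95\,y_N^*,\qquad \Delta\le1.1\bigl(Q(0)-Q(y^*)\bigr).
\]
All instances are rotations of one another, so they have the same $R>0$ and $\Delta$.

\emph{Step 2: an auxiliary run.}
Condition on the seed of the method. For $k\le K$ and $i\in S_k$, every job $[a,b]$ of worker $i$ has either $b\le k$ or $a\ge k$. Define $C_{i,\pi}^k\supseteq C_{i,\pi}$ by dropping the constraints of the jobs with $a\ge k$, and define $f_i^k$ from these larger sets. The function $f_i^k$ depends only on $u_1,\dots,u_k$.

Run the method with the answers at iteration $k$ taken from the functions $f_i^k$. By induction, the queries at iteration $k$ depend only on $u_1,\dots,u_{k-1}$. The output depends only on $u_1,\dots,u_K$.

\emph{Step 3: the auxiliary run agrees with the true run.}
Let $p$ be the projection onto $C_{i,\pi}^k$ of a query made to worker $i$ at iteration $k$ of the auxiliary run. Let $J=[a,b]$ be a dropped job of parity $\pi$. The retained jobs of this parity end before $a$, and $k-1<a$. So $p$ depends only on $u_1,\dots,u_{a-1}$.

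Given these vectors, each $u_j$ with $j\ge a$ is uniform on the unit sphere of a subspace of dimension at least $d-N$. Moreover $\norm p\le\rho$, however large the query is. Markov's inequality gives
\[
 \mathbb P\bigl(\norm{\Pi_Jp}>\eta\bigr)\le\frac{N\rho^2}{(d-N)\eta^2}.
\]
Similarly, let $\widetilde x$ be the projection of the output onto the ball of radius $\rho$. Then $\E\ip{u_N}{\widetilde x}^2\le\rho^2/(d-N)$.

There are at most $nBN^2$ pairs $(p,J)$. So for large $d$, with probability at least $0.9$, all of them satisfy $\norm{\Pi_Jp}\le\eta$, and also $|\ip{u_N}{\widetilde x}|\le0.05\,y_N^*$. On this event each $p$ lies in the smaller set $C_{i,\pi}$, so it is also the projection of the query onto that set. The value and the gradient of a squared distance are determined by the query and its projection. Hence all answers agree with those of the true functions, and the two runs coincide.

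On the same event, since $x_*$ lies in the ball,
\[
 F(\widehat x_K)-F_*\ge\frac\mu2\norm{\widehat x_K-x_*}^2\ge\frac\mu2\norm{\widetilde x-x_*}^2\ge\frac\mu2\,(0.9\,y_N^*)^2 .
\]
Since $0.9^3>0.7$, the lemma follows. \qed

\end{document}
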